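\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{indentfirst}

\title{The exact co-degree threshold for perfect matchings\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\pty}{par}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\maketitle

\begin{abstract}
Ferber and Hirschfeld showed that, for $p\geq C\log n/n$, minimum co-degree $(1/2+\varepsilon)np$ forces a perfect matching in spanning subhypergraphs of a typical $H^k_{n,p}$. We prove an exact version of this theorem for all $k\geq 3$ and all $p$. With high probability, at every step of the random hypergraph process, the largest minimum co-degree of a spanning subhypergraph with no perfect matching is attained by a parity barrier. When $np(1-p)\gg\log n$ its value is $np/2-(1+o(1))\sqrt{(k-2)np(1-p)\log n}$, and we also find its asymptotics when $p=\Theta(\log n/n)$. In particular, for $k\geq 4$, at the moment when all co-degrees become positive, every spanning subhypergraph with positive co-degrees has a perfect matching. The main step is a sparse analogue of a theorem of Keevash, Knox and Mycroft, which characterizes the subhypergraphs with no perfect matching down to co-degree $(1/k+\varepsilon)np$.
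\end{abstract}

\section{Introduction}

A perfect matching of a $k$-uniform hypergraph $H$ is a partition of its vertex set into edges. Throughout the paper $k\geq 3$ is fixed and the number of vertices $n$ is a multiple of $k$. Deciding whether a perfect matching exists is NP-complete \cite{Karp}, and much work has gone into sufficient conditions in the spirit of Dirac's theorem. The best understood of them concerns the \emph{minimum co-degree} $\delta_{k-1}(H)$, the least number of edges containing a given set of $k-1$ vertices.

The basic obstacle is parity. Let $A\subseteq[n]$ and $c\in\{0,1\}$ satisfy $|A|\not\equiv cn/k \pmod 2$. The \emph{parity barrier} $P(A,c)$ consists of all $k$-sets $e$ with $|e\cap A|\equiv c\pmod 2$. It has no perfect matching, since summing over the edges of one would give $|A|\equiv cn/k$. For a $k$-uniform hypergraph $G$ on $[n]$, define
\begin{align*}
m(G)&=\max\{\delta_{k-1}(H): H\subseteq G \text{ is spanning and has no perfect matching}\},\\
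\pty(G)&=\max\{\delta_{k-1}(G\cap P): P \text{ is a parity barrier}\}.
\end{align*}
Thus $m(G)+1$ is the co-degree threshold for perfect matchings inside $G$, and $m(G)\geq\pty(G)$. For the complete hypergraph $K^k_n$, K\"uhn and Osthus \cite{KO} showed that $m(K_n^k)=(1/2+o(1))n$. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} then proved the exact result $m(K^k_n)=\pty(K^k_n)$ for large $n$.

We study the case where $G$ is the random hypergraph $H^k_{n,p}$, in which every $k$-set is an edge independently with probability $p$. This is a question of local resilience; for perfect matchings in random graphs see Sudakov and Vu \cite{SV} and Nenadov, Steger and Truji\'c \cite{NST}. Ferber and Hirschfeld \cite{FH} proved that if $p\geq C(k,\varepsilon)\log n/n$, then with high probability (whp)
$$(1/2-\varepsilon)np\leq m(H^k_{n,p})\leq(1/2+\varepsilon)np.$$
Ferber and Kwan \cite{FK} obtained corresponding results for the degrees of smaller sets, again with an error proportional to the expected degree. Kang, Kelly, K\"uhn, Osthus and Pfenninger \cite{KKKOP} worked at the exact threshold of \cite{RRS}, but in a different model, where a dense hypergraph is fixed before the random edges are drawn. To our knowledge, the displayed estimate is the best one available for $m(H^k_{n,p})$.

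Our main theorem removes both the error term and the restriction on $p$. To state it, give all $k$-subsets of $[n]$ independent uniform labels in $[0,1]$, and let $G_p$ consist of those with label at most $p$. Then $(G_p)_{0\leq p\leq 1}$ is the random hypergraph process, and $G_p$ is distributed as $H^k_{n,p}$.

\begin{theorem}\label{thm:main}
Let $k\geq 3$. Whp, simultaneously for all $p\in[0,1]$, we have
$$m(G_p)=\pty(G_p).$$
Moreover, whenever this value is positive, every spanning $H\subseteq G_p$ with $\delta_{k-1}(H)=m(G_p)$ and no perfect matching is contained in a parity barrier.
\end{theorem}

The case $p=1$ is the theorem of R\"odl, Ruci\'nski and Szemer\'edi. Next, we estimate the threshold.

\begin{theorem}\label{thm:value}
Let $k\geq3$, let $p=p(n)$ and let $G=H^k_{n,p}$. Whp the following hold.
\begin{enumerate}[(i)]
\item If $np(1-p)/\log n\to\infty$, then
$$m(G)=\frac{np}{2}-(1+o(1))\sqrt{(k-2)np(1-p)\log n}.$$
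\item If $np/\log n\to\lambda$ for a constant $\lambda>2(k-2)$, then $m(G)=(\alpha+o(1))\log n$, where $\alpha$ is the unique solution in $(0,\lambda/2)$ of
$$\lambda/2-\alpha+\alpha\log(2\alpha/\lambda)=k-2.$$
\item If $np\leq\lambda\log n$ for a constant $\lambda<2(k-2)$, then $m(G)=0$.
\end{enumerate}
\end{theorem}

All co-degrees become positive when $np\approx(k-1)\log n$. For $k\geq 4$ this lies in the range of (iii), so an adversary who has to leave just one edge on every $(k-1)$-set cannot destroy all perfect matchings.

\begin{corollary}\label{cor:hitting}
Let $k\geq4$, and let $G$ be the first hypergraph of the process with $\delta_{k-1}(G)\geq1$. Whp every spanning $H\subseteq G$ with $\delta_{k-1}(H)\geq 1$ has a perfect matching.
\end{corollary}

For $k=3$ the constants $k-1$ and $2(k-2)$ coincide. Theorem \ref{thm:main} still applies at the hitting time, but our estimates do not decide whether $\pty(G)$ vanishes there.

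These results rest on a structural theorem that holds well below the threshold. Let $\Gamma$ be a finite abelian group, let $\phi:[n]\to\Gamma$ and let $c\in\Gamma$. We call $(\Gamma,\phi,c)$ a \emph{divisibility obstruction of order $|\Gamma|$} for $H$ if no matching $M\subseteq H$ with $0\leq|M|<|\Gamma|$ satisfies
\begin{equation}\label{eq:obstruction}
\sum_{v\notin V(M)}\phi(v)=(n/k-|M|)\,c.
\end{equation}
An obstruction rules out a perfect matching (Lemma \ref{lem:obstruction}). Keevash, Knox and Mycroft \cite{KKM} proved, in the language of lattices and in a stronger form suited to algorithms, that the converse holds when $\delta_{k-1}(H)\geq(1/k+\varepsilon)n$. Han \cite{Han} extended their work to co-degree $n/k$. The following is a random analogue of this converse.

\begin{theorem}\label{thm:structure}
Let $k\geq3$, $1/k<\beta<1$ and $0<\eta<1$, and let $n$ be sufficiently large. Suppose that $p\in[0,1]$ and the integer $D\geq1$ satisfy
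\begin{equation}\label{eq:hyp}
\Pr[\Bin(\lfloor\beta n\rfloor,p)<D]\geq n^{2-k+\eta}.
\end{equation}
Then, with probability at least $1-n^{-2}$, every spanning $H\subseteq H^k_{n,p}$ with $\delta_{k-1}(H)\geq D$ has either a perfect matching or a divisibility obstruction of order at most $1/\beta$. In particular, if $\beta>1/3$, then every such $H$ has a perfect matching or is contained in a parity barrier.
\end{theorem}

By Markov's inequality, \eqref{eq:hyp} holds whenever $D\geq(\beta+\varepsilon)np$ for a fixed $\varepsilon>0$. When $p$ is a small multiple of $\log n/n$, it holds even for $D=1$.

\section{Notation}

We write $V=[n]$ and $\ell=\log n$, and we identify a hypergraph with its edge set. The number $n$ is always sufficiently large. Implicit constants may depend on $k,\beta,\gamma,\eta$, but not on $p$ or $D$.

For a $(k-1)$-set $S$ and $Y\subseteq V$, let $d_H(S,Y)$ be the number of $y\in Y\setminus S$ with $S\cup\{y\}\in H$. For disjoint sets $X_1,\ldots,X_{k-1}$, let
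$$N_H(X_1,\ldots,X_{k-1})=\{v\in V:\{x_1,\ldots,x_{k-1},v\}\in H\text{ for some }x_1\in X_1,\ldots,x_{k-1}\in X_{k-1}\}.$$
A vertex set is \emph{matchable} if it is a disjoint union of edges of $H$, and it is \emph{$t$-small} if its size is at most $n/\ell^t$. Finally, we put
$$q(x,p,D)=\Pr[\Bin(\lfloor x\rfloor,p)<D].$$
This quantity is non-increasing in $x$ and $p$, and non-decreasing in $D$.

\section{Outline}

The exponent $2-k$ in \eqref{eq:hyp} arises as follows. There are only $2^n$ vertex sets $Y$, while there are $\Theta(n^{k-1})$ sets $S$ of size $k-1$. If $d_G(S,Y)<D$ has probability much larger than $n^{2-k}$, then no set $Y$ can provide $D$ neighbours for every $S$. Hence every $H\subseteq G$ with $\delta_{k-1}(H)\geq D$ expands like a dense hypergraph of co-degree $\beta n$, even if it keeps a vanishing fraction of the edges of $G$.

To prove Theorem \ref{thm:structure} we adapt the reachability argument of Lo and Markstr\"om \cite{LM} and the lattice-based absorbing method of Han \cite{Han} to this setting. Two vertices of $H$ need not have any common neighbouring $(k-1)$-set, so we exchange vertices by means of $k\times k$ grids. Upper bounds on subhypergraph counts in $G$ show that every vertex can be exchanged with $n/\ell^{O(1)}$ others. Expansion then gives at most $1/\beta$ classes of mutually exchangeable vertices, and these classes define a group as in \cite{KKM}. If the group yields no obstruction, we complete an almost perfect matching by absorption. Placing absorbers along a sparse template is an idea of Montgomery \cite{Mon}, also used in \cite{FK}; here a simple chain suffices as the template.

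For Theorems \ref{thm:main} and \ref{thm:value} we also need good parity barriers. We start from a fixed bipartition, and move a few vertices so that each $(k-1)$-set with too few neighbours on one side is extended into the other side. Since $1/3<1/2$, a parity barrier of co-degree $D+1$ appears in the process while Theorem \ref{thm:structure} still applies to co-degree $D$. This gives the exact result.

\section{Tools and Preliminary Results}

\subsection{Probabilistic inequalities}

We use Bernstein's inequality (see \cite{BLM}) and a special case of Finner's inequality \cite{Finner}.

\begin{lemma}[Bernstein]\label{lem:Bernstein}
Let $X$ be a sum of independent random variables, each of which differs from its mean by at most $1$. Then for all $x>0$,
$$\Pr[|X-\mathbb{E}X|\geq x]\leq2\exp\left(-\frac{x^2}{2\operatorname{Var}X+x}\right).$$
\end{lemma}

\begin{lemma}[Finner]\label{lem:Finner}
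Consider finitely many independent random variables. Suppose that each of the events $E_1,\ldots,E_N$ is determined by a subset of them, and that each variable lies in at most $h$ of these subsets. Then $\Pr[\bigcap_iE_i]\leq\prod_i\Pr[E_i]^{1/h}$.
\end{lemma}

We also need two standard binomial tail estimates, both consequences of Stirling's formula.

\begin{lemma}\label{lem:tails}
\begin{enumerate}[(a)]
\item Let $\sigma^2=np(1-p)/2$ satisfy $\sigma^2/\ell\to\infty$, and let $x>0$ be fixed. If $D=np/2-(x+o(1))\sigma\sqrt\ell$, then $q(n/2,p,D)=n^{-x^2/2+o(1)}$.
\item Let $0<a<\lambda/2$ be fixed. If $np=(\lambda+o(1))\ell$ and $D=(a+o(1))\ell$, then $q(n/2,p,D)=n^{-I(a)+o(1)}$, where $I(a)=\lambda/2-a+a\log(2a/\lambda)$.
\end{enumerate}
\end{lemma}

\subsection{Divisibility obstructions}

The next observation is essentially contained in \cite{KKM}.

\begin{lemma}\label{lem:obstruction}
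A hypergraph with a perfect matching has no divisibility obstruction. There are no obstructions of order $1$, and a hypergraph with an obstruction of order $2$ is contained in a parity barrier.
\end{lemma}

\begin{proof}
A perfect matching satisfies \eqref{eq:obstruction}. Take a smallest matching $M$ that does so. If $|M|\geq|\Gamma|$, then the pigeonhole principle applied to partial sums gives a non-empty $M'\subseteq M$ with $\sum_{v\in V(M')}\phi(v)=|M'|c$. Then $M\setminus M'$ also satisfies \eqref{eq:obstruction}, a contradiction. Hence $|M|<|\Gamma|$.

If $|\Gamma|=1$, the empty matching satisfies \eqref{eq:obstruction}. If $\Gamma=\mathbb{Z}_2$, let $A=\phi^{-1}(1)$. The failure of \eqref{eq:obstruction} for $M=\emptyset$ says that $|A|\not\equiv cn/k\pmod 2$. Its failure for $M=\{e\}$ then says that $|e\cap A|\equiv c\pmod 2$.
\end{proof}

\subsection{Properties of random hypergraphs}

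Let $F$ be a $k$-uniform hypergraph on at most $k^2+1$ vertices, and let $R\subseteq V(F)$. We call $(F,R)$ \emph{sparse} if one can choose a \emph{representative} vertex in $e\setminus R$ for every edge $e$ of $F$, with different edges having different representatives. An \emph{embedding} of $F$ in $H$ is an injection $V(F)\to V$ that maps edges to edges.

\begin{definition}
Let $C=5k^2$. A $k$-uniform hypergraph $H$ on $V$ is \emph{$(\beta,\gamma)$-pseudorandom} if the following hold for some integer $D\geq1$.
\begin{enumerate}[(P1)]
\item $\delta_{k-1}(H)\geq D$.
\item For every sparse $(F,R)$, every injection $R\to V$ extends to at most $\ell^Cn^{|V(F)\setminus R|}(D/n)^{e(F)}$ embeddings of $F$ in $H$.
\item $|N_H(X_1,\ldots,X_{k-1})|>\beta n$ for all disjoint sets $X_1,\ldots,X_{k-1}$ of size at least $n^{1-\gamma}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pseudorandom}
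Under the assumptions of Theorem \ref{thm:structure}, with probability at least $1-n^{-2}$ every spanning $H\subseteq H^k_{n,p}$ with $\delta_{k-1}(H)\geq D$ is $(\beta,\eta/k)$-pseudorandom.
\end{lemma}

\begin{proof}
We start with (P2). We have $np\leq D\ell^2$, since otherwise Lemma \ref{lem:Bernstein} gives $q(\beta n,p,D)\leq e^{-\Omega(\ell^2)}$, contrary to \eqref{eq:hyp}. As (P2) passes to subhypergraphs, it suffices to prove it for $H^k_{n,p'}$, where $p'=\min\{1,D\ell^2/n\}$. Note that $np'\geq1$.

Fix a sparse $(F,R)$ and an injection $R\to V$. Let $f=|V(F)\setminus R|$, let $X$ count the extensions to embeddings, and let $h=\lceil\ell^2\rceil$. Then $\mathbb{E}X^h$ is the sum of $(p')^{|\varphi_1(F)\cup\cdots\cup\varphi_h(F)|}$ over all $h$-tuples of injective extensions, where $\varphi_i(F)$ denotes the image of the edge set. Fix $\varphi_1,\ldots,\varphi_{i-1}$, and let $U$ be the set of the $O(h)$ vertices they use. If $\varphi_i$ maps exactly $j$ vertices of $V(F)\setminus R$ into $U$, then at most $j$ of its edges have been used before, because the representative of such an edge is mapped into $U$. So summing over $\varphi_i$ contributes a factor of at most
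$$\sum_{j=0}^f\binom fj|U|^jn^{f-j}(p')^{e(F)-j}\leq(1+|U|)^fn^f(p')^{e(F)}=O\left(\ell^{4k^2+4}n^f(D/n)^{e(F)}\right),$$
where we used $e(F)\leq f\leq k^2+1$. Since $4k^2+4<C$, Markov's inequality for $X^h$ shows that the bound in (P2) fails with probability at most $e^{-h}$. There are $n^{O(1)}$ choices of $(F,R)$ and of the injection, so (P2) fails with probability $o(n^{-2})$.

We turn to (P3). Let $G=H^k_{n,p}$ and $x=\lceil n^{1-\eta/k}\rceil$. If some $H$ as in the statement violates (P3), then there are disjoint sets $X_1,\ldots,X_{k-1}$ of size $x$ and a set $Y$ of size $\lfloor\beta n\rfloor$ such that $d_G(S,Y)\geq D$ for every transversal $S$ of $X_1,\ldots,X_{k-1}$. For fixed sets, each of these $x^{k-1}$ events has probability at most $1-n^{2-k+\eta}$, and every $k$-set contains at most two transversals. By Lemma \ref{lem:Finner}, all of the events occur with probability at most
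$$\exp\left(-x^{k-1}n^{2-k+\eta}/2\right)\leq\exp\left(-n^{1+\eta/k}/2\right).$$
A union bound over the at most $2^{kn}$ choices of the sets finishes the proof.
\end{proof}

\subsection{Switchers}

In this subsection and the next, we fix $1/k<\beta<1$, $0<\gamma<1$ and a $(\beta,\gamma)$-pseudorandom hypergraph $H$. We write $r=\lfloor1/\beta\rfloor$, so that $r<k$.

\begin{definition}
For distinct vertices $u$ and $v$, a \emph{$uv$-switcher} is a set $W\subseteq V\setminus\{u,v\}$ such that both $W\cup\{u\}$ and $W\cup\{v\}$ are matchable. We say that $u$ and $v$ are \emph{$t$-linked} if every $t$-small set is disjoint from some $uv$-switcher of size at most $t$.
\end{definition}

Vertices that are $t$-linked are also $t'$-linked for all $t'\geq t$. Switchers can be combined in two ways, both immediate from the definition. In each case the named vertices are distinct, and the given switchers are disjoint from them and from each other.
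\begin{enumerate}[(S1)]
\item If $W$ is a $uw$-switcher and $W'$ is a $wv$-switcher, then $W\cup\{w\}\cup W'$ is a $uv$-switcher.
\item If $\{u,x_1,\ldots,x_{k-1}\}$ and $\{v,y_1,\ldots,y_{k-1}\}$ are edges, and $W_j$ is an $x_jy_j$-switcher for each $j$, then $\bigcup_j(W_j\cup\{x_j,y_j\})$ is a $uv$-switcher.
\end{enumerate}

\begin{lemma}\label{lem:grid}
Let $t_0=C+1$. Every vertex $u$ is $t_0$-linked to at least $n/\ell^{t_0}$ vertices.
\end{lemma}

\begin{proof}
Take the hypergraph whose vertices are the cells of a $k\times k$ grid and whose edges are the rows and columns. Split the cell $(k,k)$ into a vertex $a$, lying only in row $k$, and a vertex $b$, lying only in column $k$. Call the result $F$. It has $k^2+1$ vertices and $2k$ edges. If $\varphi$ embeds $F$ in $H$, then the rows and the columns show that $W=\varphi(V(F)\setminus\{a,b\})$ is a $\varphi(a)\varphi(b)$-switcher. Its size is $k^2-1\leq t_0$.

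We claim that $(F,\{a,b,z\})$ is sparse for every $z\in V(F)$. View the rows and columns as the vertices of $K_{k,k}$, and the cells as its edges. As $k\geq3$, deleting at most two cells leaves a connected graph with at least $k^2-2\geq2k$ edges. Take a spanning tree of this graph and one further edge, and root the tree at an end of that edge. Represent the root by the further edge, and every other vertex by the edge to its parent. This proves the claim.

We now build a random map $\varphi$ with $\varphi(a)=u$. Process the edges of $F$ in the following order: row $k$, columns $1,\ldots,k-1$, rows $1,\ldots,k-1$, column $k$. Each edge has at least one unmapped vertex when its turn comes, and we map these vertices in a fixed order. All but the last receive uniformly random images in $V$ (\emph{free steps}). The last receives a uniformly random vertex among those that complete the other $k-1$ images to an edge of $H$ (a \emph{closing step}). By (P1), a closing step has at least $D$ choices. The process stops and \emph{fails} as soon as an image is repeated. A successful run has $k^2$ steps, of which $2k$ are closing.

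A free step fails with probability $O(1/n)$. Suppose that the process fails at step $j$, that this is the $i$th closing step, and that it gives a vertex $z$ the image of an earlier vertex $z'$. Then $z'$ is not in the $i$th edge. Let $F'$ consist of $a$, the vertices mapped in the first $j-1$ steps, the first $i-1$ edges, and the $i$th edge with $z$ replaced by $z'$. These $i$ edges are distinct, since two edges of $F$ share at most one vertex and $k-1\geq2$. Representatives chosen outside $\{a,b,z\}$ show that $(F',\{a\})$ is sparse. The run so far is determined by an embedding of $F'$, and each such run has probability at most $n^{-(j-i)}D^{-i}$. By (P2), for given $j$ and $z'$ this kind of failure has probability at most
$$\ell^Cn^{j-1}(D/n)^i\cdot n^{-(j-i)}D^{-i}=\ell^C/n.$$
Hence the process succeeds with probability at least $1/2$.

Let $E_v$ be the event that it succeeds with $\varphi(b)=v$. Each embedding of $F$ is produced with probability at most $n^{-(k^2-2k)}D^{-2k}$. Applying (P2) with $R=\{a,b\}$, and then with all sets $R=\{a,b,z\}$ of size three, we obtain for all $v,w\in V$ that
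$$\Pr[E_v]\leq\ell^C/n\qquad\text{and}\qquad\Pr[E_v\text{ and }w\in W]\leq k^2\ell^C/n^2.$$
Since $\sum_v\Pr[E_v]\geq1/2$, at least $n/(4\ell^C)$ vertices $v$ have $\Pr[E_v]\geq1/(4n)$. For such a $v$ and any $t_0$-small set $Z$,
$$\Pr[E_v\text{ and }W\cap Z\neq\emptyset]\leq k^2/(\ell n)<\Pr[E_v].$$
Thus some $uv$-switcher of size $k^2-1$ avoids $Z$, as required.
\end{proof}

\begin{lemma}\label{lem:few}
Let $t_1=2k(t_0+2)$. Among any $r+1$ vertices, some two are $t_1$-linked.
\end{lemma}

\begin{proof}
Suppose that no two of $u_0,\ldots,u_r$ are $t_1$-linked. Then there is a set $Z$ of size $O(n/\ell^{t_1})$ which, for all $i\neq i'$, meets every $u_iu_{i'}$-switcher of size at most $t_1$.

If $W$ is a $uv$-switcher, then $W\cup\{u\}$ contains an edge through $u$. So by Lemma \ref{lem:grid} we can greedily choose disjoint edges $e_i=\{u_i,x_{i,1},\ldots,x_{i,k-1}\}$ with all $x_{i,j}\notin Z$. By the same lemma, there are pairwise disjoint sets $X_{i,j}$ of size $\lceil n^{1-\gamma}\rceil$, avoiding $Z$ and all these edges, such that every vertex of $X_{i,j}$ is $t_0$-linked to $x_{i,j}$.

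By (P3), each set $N_i=N_H(X_{i,1},\ldots,X_{i,k-1})$ has more than $\beta n$ elements. Since $(r+1)\beta>1$, there are $\Omega(n)$ vertices lying in two of the sets $N_i$. Choose one, say $v\in N_i\cap N_{i'}$, outside $Z$ and outside all the edges and sets chosen above. For $h\in\{i,i'\}$ take an edge $\{v,y_{h,1},\ldots,y_{h,k-1}\}$ with $y_{h,j}\in X_{h,j}$. Greedily choose $x_{h,j}y_{h,j}$-switchers of size at most $t_0$ that avoid $Z$, each other and all named vertices. Two applications of (S2) and one of (S1) give a $u_iu_{i'}$-switcher that avoids $Z$ and has size at most $2(k-1)(t_0+2)+1\leq t_1$. This is a contradiction.
\end{proof}

The following partition argument is adapted from \cite{Han}.

\begin{lemma}\label{lem:partition}
There are an integer $t=O(1)$ and a partition $V=V_1\cup\cdots\cup V_s$ with $s\leq r$, such that every part has at least $n/\ell^t$ vertices and any two vertices in the same part are $t$-linked.
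\end{lemma}

\begin{proof}
For $1\leq j\leq r+1$ let $T_j=3^{r+1-j}t_1$. Choose the largest $j$ for which there are vertices $u_1,\ldots,u_j$, no two of which are $T_j$-linked. By Lemma \ref{lem:few}, $j\leq r$. Put $T=T_{j+1}$. Any $j+1$ vertices contain a $T$-linked pair, so every vertex outside $\{u_1,\ldots,u_j\}$ is $T$-linked to some $u_i$.

For $i\neq i'$, fewer than $n/\ell^T$ vertices are $T$-linked to both $u_i$ and $u_{i'}$. Otherwise, given a $3T$-small set, we could choose such a vertex outside it and apply (S1); this would make $u_i$ and $u_{i'}$ $3T$-linked, whereas $3T=T_j$. Let $U_i$ be the set of vertices outside $\{u_1,\ldots,u_j\}$ that are $T$-linked to $u_i$ and to no other $u_{i'}$. These sets cover all but $O(n/\ell^T)$ vertices. Any two vertices $x,y\in U_i$ are $T$-linked, as they form the only possible $T$-linked pair in $\{x,y\}\cup\{u_{i'}:i'\neq i\}$.

Let $\nu=n/(2r\ell^{t_0})$. For every $i$ with $|U_i|\geq\nu$, create a part containing $U_i$. Since $T>t_0$, Lemma \ref{lem:grid} shows that every remaining vertex is $t_0$-linked to at least $\nu$ vertices of some $U_i$, and we add it to the corresponding part. Now each vertex of the part containing $U_i$ is $T$-linked to at least $\nu-1$ vertices of $U_i$. Given $x,y$ in this part and a $4T$-small set $Z$, choose distinct $x',y'\in U_i\setminus(Z\cup\{x,y\})$ that are $T$-linked to $x$ and $y$, respectively. Applying (S1) along $x,x',y',y$ gives an $xy$-switcher of size at most $3T+2$ that avoids $Z$. So we may take $t=4T$.
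\end{proof}

\subsection{Absorbers}\label{sec:absorbers}

Fix a partition as in Lemma \ref{lem:partition}. The \emph{type} of a set $Q$ is $\mathbf{i}(Q)=(|Q\cap V_1|,\ldots,|Q\cap V_s|)$. A type of $k$-sets is \emph{$j$-robust} if every $j$-small set is disjoint from some edge of that type. The set of $j$-robust types grows with $j$ and has bounded size. Hence, after increasing $t$ by $O(1)$, we may assume that the $t$-robust types and the $(t+1)$-robust types are the same. We call them \emph{robust}. The conclusion of Lemma \ref{lem:partition} still holds, and there is a set $Z^*$ with
$$|Z^*|=O(n/\ell^{t+1})$$
that meets every edge whose type is not robust.

Let $L\subseteq\mathbb{Z}^s$ be the subgroup generated by the robust types, and let $\Lambda=\mathbb{Z}^s/L$. Write $\psi(Q)\in\Lambda$ for the image of $\mathbf{i}(Q)$, and $g_i\in\Lambda$ for the image of the $i$th unit vector. Call $Q$ \emph{null} if $\psi(Q)=0$. Every matchable set that avoids $Z^*$ is null.

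\begin{lemma}\label{lem:group}
\begin{enumerate}[(a)]
\item The set $\Gamma=\{g_i-g_1:1\leq i\leq s\}$ is a subgroup of $\Lambda$ containing $kg_1$. Moreover, $|\Gamma|\leq r$ and $|\Lambda|\leq kr$.
\item For every vertex $u$ and every set $Z$ with $|Z|\leq n/(2\ell^t)$, there is a null edge $e\ni u$ such that $e\setminus\{u\}$ avoids $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $i_1,\ldots,i_{k-1}\in[s]$, choose disjoint sets $X_j\subseteq V_{i_j}\setminus Z^*$ of size $\lceil n^{1-\gamma}\rceil$. By (P3), some transversal of them extends to an edge avoiding $Z^*$. So there is an index $i_k$ with $g_{i_1}+\cdots+g_{i_k}=0$. In particular, for all $i,j$ there are $a,b$ with
$$g_i+g_j+(k-3)g_1+g_a=0\qquad\text{and}\qquad g_a+(k-2)g_1+g_b=0.$$
Subtracting gives $(g_i-g_1)+(g_j-g_1)=g_b-g_1$. Thus the finite set $\Gamma$ is closed under addition, and so it is a subgroup, of order at most $s\leq r$. The second equation gives $-kg_1=(g_a-g_1)+(g_b-g_1)\in\Gamma$. As $\Lambda/\Gamma$ is generated by the class of $g_1$, it has order at most $k$.

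(b) Choose $v\notin Z^*\cup\{u\}$ in the same part as $u$, and a $uv$-switcher $W$ avoiding $Z\cup Z^*$. The set $W\cup\{v\}$ is null, and hence so is $W\cup\{u\}$. In a perfect matching of $W\cup\{u\}$, the edges not containing $u$ avoid $Z^*$ and are null. So the edge containing $u$ is null too.
\end{proof}

\begin{lemma}\label{lem:absorber}
Let $Q$ be a null set with $|Q|\leq2k^3$, and let $|Z|\leq n/(2\ell^t)$. There is a null set $W_Q$ of size $O(1)$, disjoint from $Q\cup Z$, such that both $W_Q$ and $W_Q\cup Q$ are matchable.
\end{lemma}

\begin{proof}
Write $\mathbf{i}(Q)$ as an integer combination of robust types. The coefficients can be taken to be $O(1)$, because there are only $O(1)$ possibilities for $\mathbf{i}(Q)$ and for the set of robust types. We can therefore greedily choose vertex-disjoint matchings $M^+$ and $M^-$ of size $O(1)$, avoiding $Q\cup Z\cup Z^*$, with
$$\mathbf{i}(V(M^+))=\mathbf{i}(Q\cup V(M^-)).$$
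Take a bijection $x\mapsto x'$ from $V(M^+)$ to $Q\cup V(M^-)$ that preserves the parts. Greedily choose pairwise disjoint $xx'$-switchers $W_x$ of size at most $t$, avoiding $Q\cup Z\cup Z^*$ and both matchings. Let $W_Q=V(M^+)\cup V(M^-)\cup\bigcup_xW_x$. Then $W_Q$ is partitioned into $V(M^-)$ and the sets $W_x\cup\{x\}$, while $W_Q\cup Q$ is partitioned into $V(M^+)$ and the sets $W_x\cup\{x'\}$. Hence both are matchable. As $W_Q$ avoids $Z^*$, it is null.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $Y$ be a non-empty $(t+1)$-small set, and let $|Z|\leq k^2$. There is a set $A^*$ of size $O(|Y|)$, disjoint from $Y\cup Z$, with the following property: if $X\subseteq Y$ and $A^*\cup X$ is null, then $A^*\cup X$ is matchable.
\end{lemma}

\begin{proof}
Write $Y=\{y_1,\ldots,y_h\}$. Choose disjoint sets $B_0,\ldots,B_h$ outside $Y\cup Z$, each with exactly $|\Lambda|$ vertices in every part, and let $B$ be their union. For each $j$, every element of $\Lambda$ equals $\psi(B')$ for some $B'\subseteq B_j$.

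Let $\mathcal{Q}$ be the family of non-empty null sets contained in some $B_{j-1}\cup\{y_j\}\cup B_j$. It has $O(h)$ members, each of size at most $2kr^2+1\leq2k^3$. By Lemma \ref{lem:absorber}, we can greedily choose pairwise disjoint sets $W_Q$, $Q\in\mathcal{Q}$, outside $Y\cup Z\cup B$. Let $A^*=B\cup\bigcup_QW_Q$.

Suppose that $X\subseteq Y$ and $A^*\cup X$ is null. Then $B\cup X$ is null. Put $B_0'=B_0$, and for $j=1,\ldots,h$ in turn choose $B_j'\subseteq B_j$ so that
$$Q_j=B_{j-1}'\cup(X\cap\{y_j\})\cup(B_j\setminus B_j')$$
is null. Together with $Q_{h+1}=B_h'$, these sets partition $B\cup X$, so $Q_{h+1}$ is also null. The non-empty sets $Q_j$ are distinct members of $\mathcal{Q}$. Take a perfect matching of $W_Q\cup Q$ for each of them, and a perfect matching of $W_Q$ for every other $Q\in\mathcal{Q}$. The union covers exactly $A^*\cup X$.
\end{proof}

\subsection{Parity barriers in random hypergraphs}

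Let $G=H^k_{n,p}$. In $G\cap P(A,c)$, the co-degree of a set $S$ is $d_G(S,V\setminus A)$ if $|S\cap A|\equiv c\pmod2$, and it is $d_G(S,A)$ otherwise. The next two lemmas place $\pty(G)$ near the value of $D$ at which $q(n/2,p,D)$ crosses $n^{2-k}$.

\begin{lemma}\label{lem:upper}
Let $\eta>0$ be fixed. If $q(n/2,p,D)\geq n^{2-k+\eta}$, then whp $\pty(G)<D$.
\end{lemma}

\begin{proof}
Replacing $A$ by $V\setminus A$ and $c$ by $k-c$ modulo $2$ does not change a parity barrier. So it suffices to consider $P(A,c)$ with $a=|A|\leq n/2$. If $c=1$, consider the $(k-1)$-sets disjoint from $A$. If $c=0$, then $a$ is odd, and we consider the $(k-1)$-sets with exactly one vertex in $A$. In both cases we have $\Omega((a+1)n^{k-2})$ sets $S$ whose co-degree is $d_G(S,A)$. Each of these co-degrees is less than $D$ with probability at least $n^{2-k+\eta}$, and every $k$-set affects at most $k$ of them. By Lemma \ref{lem:Finner},
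$$\Pr[\pty(G)\geq D]\leq\sum_{a\geq0}2n^a\exp\left(-\Omega((a+1)n^\eta)\right)=o(1).$$
\end{proof}

\begin{lemma}\label{lem:lower}
For every $0<\eta<1$ there is an integer $K=K(k,\eta)$ for which the following holds. Let $\tau=K$ if $np\leq\ell^3$, and $\tau=K\ell+\sqrt{np(1-p)}$ otherwise. If $q(n/2,p,D+\tau)\leq n^{2-k-\eta}$, then $\pty(G)\geq D$ with probability $1-O(n^{-\eta/2})$.
\end{lemma}

\begin{proof}
Let $J=\lceil2/\eta\rceil$ and $\rho=n^{2-k-\eta}$, and let $K$ be a sufficiently large multiple of $4$. Fix a partition $V=A_0\cup B_0$ in which $|A_0|$ is odd and within $1$ of $n/2$. Call a $(k-1)$-set $S$ \emph{$A_0$-poor} if $d_G(S,A_0)<D+\tau/2$, define \emph{$B_0$-poor} similarly, and call $S$ \emph{poor} if it is at least one of these. Let $\mathcal{C}$ be the family of poor sets. Label the $A_0$-poor sets \emph{even}, and the other poor sets \emph{odd}.

\medskip
\emph{The structure of $\mathcal{C}$.} Let $S_1,\ldots,S_j$ be distinct $(k-1)$-sets with union $U$, where $j\leq J$. The $2j$ variables $d_G(S_i,A_0\setminus U)$ and $d_G(S_i,B_0\setminus U)$ are independent binomials, each with at least $n/2-kJ$ trials. As $kJ\leq\tau/2$, each is less than $D+\tau/2$ with probability at most $\rho$. Hence $S_1,\ldots,S_j$ are all poor with probability at most $(2\rho)^j$. Also, the expected number of sets that are both $A_0$-poor and $B_0$-poor is at most $n^{k-1}\rho^2\leq n^{-2\eta}$.

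Call a labelled family of $(k-1)$-sets \emph{tame} if it has at most $n^{1-\eta/2}$ members, and every connected subfamily, with $j\geq1$ members say, has $j<J$ and covers exactly $1+j(k-2)$ vertices. A connected family of $j$ sets never covers more vertices than this. We have $\mathbb{E}|\mathcal{C}|\leq2n^{1-\eta}$. The expected number of connected subfamilies of $\mathcal{C}$ with $J$ members is $O(n^{1+J(k-2)}\rho^J)=O(1/n)$. For $j<J$, the expected number with $j$ members and at most $j(k-2)$ vertices is $O(n^{-j\eta})$. So with probability $1-O(n^{-\eta/2})$, the family $\mathcal{C}$ is tame and no set is poor on both sides.

\medskip
\emph{Modifying the partition.} We associate a set $A(\mathcal{F})$ with every tame family $\mathcal{F}$. Order the members of a component so that every initial segment is connected. Each member then has a vertex lying in no earlier member, since $k\geq3$. Hence some subset of the vertices of the component meets every member in a set whose size has the parity of its label. On each component, replace $A_0$ by the lexicographically first such subset. Then restore the size $|A_0|$, either by removing the smallest elements of $A_0\setminus V(\mathcal{F})$ or by adding the smallest elements of $B_0\setminus V(\mathcal{F})$. The resulting set $A(\mathcal{F})$ respects all the labels, and
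$$|A(\mathcal{F})|=|A_0|,\qquad|A(\mathcal{F})\triangle A_0|\leq2kn^{1-\eta/2}.$$

For a $(k-1)$-set $S$, let $\mathcal{F}^S$ consist of the members of $\mathcal{F}$ that are disjoint from $S$. This family is also tame. Passing from $\mathcal{F}$ to $\mathcal{F}^S$ affects at most $k-1$ components, each of bounded size. So the outcome of the first stage, the size of the correction and the set $V(\mathcal{F})$ all change by $O(1)$. Consequently
\begin{equation}\label{eq:stable}
|A(\mathcal{F})\triangle A(\mathcal{F}^S)|\leq K_0,
\end{equation}
where $K_0$ depends only on $k$ and $J$. We take $K\geq4K_0$.

\medskip
\emph{The effect on co-degrees.} Fix $S$. No $k$-set contains two disjoint $(k-1)$-sets, so the labelled family $\mathcal{C}^S$ is independent of the edges containing $S$. Condition on any tame value of $\mathcal{C}^S$. Then
$$X_S=d_G(S,A(\mathcal{C}^S))-d_G(S,A_0)$$
is a signed sum of at most $2kn^{1-\eta/2}$ independent Bernoulli variables of mean $p$. Since $|A(\mathcal{C}^S)|=|A_0|$, we have $|\mathbb{E}X_S|\leq k$. If $np\leq\ell^3$, then the probability that at least $K/4$ of these variables are non-zero is at most $(2kn^{-\eta/2}\ell^3)^{K/4}\leq n^{-k}$. Otherwise $\operatorname{Var}X_S\leq2kn^{-\eta/2}\tau^2$ and $\tau\geq K\ell$, so Lemma \ref{lem:Bernstein} gives $\Pr[|X_S-\mathbb{E}X_S|\geq\tau/5]\leq n^{-k}$. In both cases $|X_S|\leq\tau/4$ with conditional probability at least $1-n^{-k}$.

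Now take a union bound over $S$ and use \eqref{eq:stable}. With probability $1-O(n^{-\eta/2})$, the family $\mathcal{C}$ is tame, no set is poor on both sides, and $A=A(\mathcal{C})$ satisfies
$$|d_G(S,A)-d_G(S,A_0)|=|d_G(S,V\setminus A)-d_G(S,B_0)|\leq\tau/2\qquad\text{for all }S.$$
If $|S\cap A|$ is odd, then $S$ is not $A_0$-poor, so $d_G(S,A)\geq D$. If $|S\cap A|$ is even, then $S$ is not $B_0$-poor, so $d_G(S,V\setminus A)\geq D$. As $|A|$ is odd, $P(A,0)$ is a parity barrier with $\delta_{k-1}(G\cap P(A,0))\geq D$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

\begin{proof}
Let $\gamma=\eta/k$. By Lemmas \ref{lem:obstruction} and \ref{lem:pseudorandom}, it suffices to find a perfect matching in every $(\beta,\gamma)$-pseudorandom $H$ that has no divisibility obstruction of order at most $r=\lfloor1/\beta\rfloor$. We use the notation of Section \ref{sec:absorbers}.

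\medskip
\emph{Step 1: correcting the divisibility.} Let $\Gamma$ be the group from Lemma \ref{lem:group}(a). Put $\phi(v)=g_i-g_1$ for $v\in V_i$, and $c=-kg_1\in\Gamma$. For every matching $M$,
$$\psi(V\setminus V(M))=\sum_{v\notin V(M)}\phi(v)-(n/k-|M|)c.$$
Since $(\Gamma,\phi,c)$ is not an obstruction, there is a matching $M_0$ with fewer than $k$ edges such that $V\setminus V(M_0)$ is null.

\medskip
\emph{Step 2: the reservoir and the absorbing set.} By repeated use of Lemma \ref{lem:group}(b), every vertex $u$ has a family $\mathcal{S}_u$ of $\lfloor n/(4k\ell^t)\rfloor$ pairwise disjoint $(k-1)$-sets, each avoiding $V(M_0)$ and forming a null edge with $u$. Put each vertex of $V\setminus V(M_0)$ into a set $Y$ independently with probability $\ell^{-t-2}$. The number of members of $\mathcal{S}_u$ inside $Y$ is binomial with mean $n/\ell^{O(1)}$. By Lemma \ref{lem:Bernstein} and a union bound, we can fix a $(t+1)$-small $Y$ that contains at least $n^{1-\gamma/2}$ members of every $\mathcal{S}_u$. Let $A^*$ be given by Lemma \ref{lem:chain} with $Z=V(M_0)$.

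\medskip
\emph{Step 3: covering $Z^*$.} Using Lemma \ref{lem:group}(b) again, greedily choose a matching $M_1$ of at most $|Z^*|$ null edges that avoids $V(M_0)\cup Y\cup A^*$ and covers every vertex of $Z^*$ outside that set. This is possible because only $O(n/\ell^{t+1})$ vertices have to be avoided at any time. Let
$$V'=V\setminus(V(M_0)\cup V(M_1)\cup Y\cup A^*).$$
Then $|V'|=n-o(n)$, and every edge inside $V'$ is null.

\medskip
\emph{Step 4: an almost perfect matching.} We use the augmenting argument of \cite{RRS}, with (P3) in place of a co-degree condition. Let $M_2$ be a maximum matching of $H[V']$, and let $U=V'\setminus V(M_2)$. Suppose that $|U|\geq k^2\lceil n^{1-\gamma}\rceil$. Choose disjoint sets $X_{i,j}\subseteq U$ of size $\lceil n^{1-\gamma}\rceil$ for $i\in[k]$ and $j\in[k-1]$, and let
$$N_i=N_H(X_{i,1},\ldots,X_{i,k-1})\cap V'.$$
By maximality $N_i\subseteq V(M_2)$, and by (P3) we have $|N_i|\geq\beta n-o(n)>n/k\geq|M_2|$. So some $e\in M_2$ has $\sum_i|e\cap N_i|>k$. The bipartite graph joining $i\in[k]$ to the vertices of $e\cap N_i$ has more than $k$ edges, so it is not a star. Hence there are $i\neq i'$ and distinct vertices $v\in e\cap N_i$ and $v'\in e\cap N_{i'}$. We can then replace $e$ by two disjoint edges, one through $v$ and one through $v'$, whose other vertices lie in $U$. This contradicts maximality, so $|U|=O(n^{1-\gamma})$.

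\medskip
\emph{Step 5: absorption.} Since $k|U|<n^{1-\gamma/2}$, we can greedily choose pairwise disjoint sets $S_u\in\mathcal{S}_u$ inside $Y$, one for each $u\in U$. The null edges $S_u\cup\{u\}$ form a matching $M_3$. The vertices not covered by $M_0\cup M_1\cup M_2\cup M_3$ form a set $A^*\cup X$ with $X\subseteq Y$. This set is null, because $V\setminus V(M_0)$ and all edges of $M_1\cup M_2\cup M_3$ are null. By Lemma \ref{lem:chain} it is matchable, and so $H$ has a perfect matching.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $\beta=0.35$ and $\eta=0.1$. For each integer $1\leq D\leq n$, let $p_D$ be the largest $p\in[0,1]$ with $q(\beta n,p,D)\geq n^{2-k+\eta}$. It exists because $q$ is continuous in $p$ and equals $1$ at $p=0$. We claim that whp the following hold for all $D$.
\begin{enumerate}[(A)]
\item Every spanning $H\subseteq G_{p_D}$ with $\delta_{k-1}(H)\geq D$ has a perfect matching or is contained in a parity barrier.
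\item If $p_D<1$, then $\pty(G_{p_D})\geq D+1$.
\end{enumerate}

Statement (A) follows from Theorem \ref{thm:structure} and a union bound. For (B), let $p=p_D<1$, so that $q(\beta n,p,D)=n^{2-k+\eta}=o(1)$. By Markov's inequality, $D\leq0.4np$.

Suppose first that $np>\ell^3$. Fix a parity barrier $P=P(A,0)$ with $|A|$ within $1$ of $n/2$. By Lemma \ref{lem:Bernstein}, with probability $1-o(1/n)$ we have $\delta_{k-1}(G_p\cap P)\geq0.45np\geq D+1$.

Suppose next that $np\leq\ell^3$. This occurs for at most $\ell^3$ values of $D$. Among $\lfloor n/2\rfloor$ independent trials, take four disjoint blocks of size $\lfloor n/8\rfloor$. If there are fewer than $D$ successes in total, then there are fewer than $D$ in each union of three blocks. Each of these four unions has at least $\beta n$ trials, and each trial lies in at most three of them. By Lemma \ref{lem:Finner},
$$q(n/2,p,D)\leq q(\beta n,p,D)^{4/3}=n^{\frac43(2.1-k)}\leq n^{2-k-0.2},$$
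where the last inequality uses $k\geq3$. For $X\sim\Bin(\lfloor n/2\rfloor,p)$ and $i\geq0$ we have $\Pr[X=i+1]\leq np\Pr[X=i]$, as $p\leq1/2$. Hence, with $K$ as in Lemma \ref{lem:lower},
$$q(n/2,p,D+1+K)\leq(1+\ell^3)^{K+1}q(n/2,p,D)\leq n^{2-k-\eta}.$$
By that lemma, $\pty(G_p)\geq D+1$ with probability $1-O(n^{-\eta/2})$. A union bound over $D$ proves (B).

Assume now that (A) and (B) hold. Take any $p\in[0,1]$, and let $D=m(G_p)$. If $D=0$, then $\pty(G_p)=0$ as well. Otherwise, let $H\subseteq G_p$ be any spanning subhypergraph with $\delta_{k-1}(H)=D$ and no perfect matching. If $p>p_D$, then (B) gives
$$m(G_p)\geq\pty(G_p)\geq\pty(G_{p_D})\geq D+1,$$
which is false. So $p\leq p_D$ and $H\subseteq G_{p_D}$. By (A), $H$ is contained in a parity barrier. In particular $\pty(G_p)\geq D=m(G_p)$, and both assertions follow.
\end{proof}

\begin{remark}
Resilience can also be measured, as in \cite{FH}, by the largest $x$ such that a perfect matching survives every deletion of at most $x$ edges from each $(k-1)$-set. Let $G=H^k_{n,p}$, where $np/\log n$ is at least a sufficiently large constant, and write $\Delta_{k-1}$ for the maximum co-degree. Then whp this quantity is exactly $\min_P\Delta_{k-1}(G\setminus P)-1$, where $P$ ranges over the parity barriers. Indeed, by Lemma \ref{lem:Bernstein}, whp this minimum is at most $0.55np$ and $\delta_{k-1}(G)\geq0.99np$. Any cheaper deletion therefore leaves a hypergraph of minimum co-degree at least $0.44np$ that lies in no parity barrier. It has a perfect matching by Theorem \ref{thm:structure} with $\beta=0.35$.
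\end{remark}

\section{Proofs of Theorem \ref{thm:value} and Corollary \ref{cor:hitting}}

\begin{proof}[Proof of Theorem \ref{thm:value}]
By Theorem \ref{thm:main}, it suffices to estimate $\pty(G)$.

(i) Let $\sigma^2=np(1-p)/2$, and for fixed $x>0$ let $D=np/2-x\sigma\sqrt\ell$. The quantity $\tau$ in Lemma \ref{lem:lower} is $o(\sigma\sqrt\ell)$. So by Lemma \ref{lem:tails}(a), both $q(n/2,p,D)$ and $q(n/2,p,D+\tau)$ equal $n^{-x^2/2+o(1)}$. Lemma \ref{lem:upper} gives $\pty(G)<D$ whp if $x^2<2(k-2)$, and Lemma \ref{lem:lower} gives $\pty(G)\geq D$ whp if $x^2>2(k-2)$. This proves (i).

(ii) The function $I$ in Lemma \ref{lem:tails}(b) decreases strictly from $\lambda/2$ to $0$ on $(0,\lambda/2)$, so $\alpha$ is well defined. Here $\tau=O(1)$. The same two lemmas show that, for fixed $a\in(0,\lambda/2)$, whp $\pty(G)<a\ell$ if $a>\alpha$, and $\pty(G)\geq a\ell$ if $a<\alpha$.

(iii) We have $q(n/2,p,1)=(1-p)^{\lfloor n/2\rfloor}\geq n^{-\lambda/2-o(1)}$ and $\lambda/2<k-2$. Lemma \ref{lem:upper} gives $\pty(G)<1$ whp.
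\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hitting}]
Let $p=(k-1/2)\ell/n$. The expected number of $(k-1)$-sets lying in no edge of $G_p$ is at most $n^{k-1}(1-p)^{n-k+1}=o(1)$, so whp $G\subseteq G_p$. For $k\geq4$ we have $k-1/2<2(k-2)$. By Theorem \ref{thm:value}(iii), whp $m(G)\leq m(G_p)=0$.
\end{proof}

\end{document}
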